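# Induced Convergence and Renormalization Scheme Independence in Hadronic τ Decay within Analytic Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit order-dependent renormalization schemes in which the ordinary $N$-loop prediction of analytic perturbation theory for $R_\tau$ converges to its complete Borel sum, despite infrared and ultraviolet renormalons. The only assumption on the series is that its Borel transform is regular near the origin and in a sector around the imaginary axis, with exponential type less than $\pi$. The convergence is uniform in energy, and the scheme dependence vanishes on a domain of schemes that widens with $N$. The error is a stretched exponential in $N$ whose exponent no resummation of $N$ coefficients can improve.

## I. Introduction

The ratio $R_\tau$ of the hadronic and leptonic widths of the $\tau$ lepton provides one of the most precise determinations of the QCD coupling [1]. The Adler function is known to order $\alpha_s^4$ and the $\beta$-function to five loops [2]. At so low a scale, however, the truncation of the series and the choice of renormalization scheme (RS) remain important sources of error.

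Milton, Solovtsov, Solovtsova and Yasnov [3] found that both effects are much reduced in the analytic perturbation theory (APT) of Shirkov and Solovtsov [4]. At three loops, the QCD correction to $R_\tau$ changed by 0.8% between two representative schemes, against 6% in conventional perturbation theory (PT). Even the $V$ scheme, with its large $\beta$-function coefficient $c_2=26.2$, remained usable. These are numerical observations at low orders. Renormalons make the coefficients grow factorially [5], and in a fixed scheme the APT series is only asymptotic [6].

Convergent approximations have been sought by replacing the truncated series with something else. Caprini and Fischer [7] map the Borel plane conformally and obtain new expansion functions, with convergence under conditions on the mapped coefficients. Cvetič and Kögerler [8] give numerical evidence for the convergence of generalized Padé approximants in analytic QCD.

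Stevenson [9] proposed that no replacement may be needed. If the scheme changes with the order, the truncated series itself might converge, on a plateau of schemes that moves and widens as the order grows. Maxwell [10] argued that related procedures sum series that are Borel summable in the ordinary sense. With infrared renormalons, the strongest result we know is that of Van Acoleyen and Verschelde [11]. For one-loop running they let the renormalization scale grow exponentially with the order. Their approximants converge, but to a Borel integral cut off below the first infrared renormalon, so that an error of order $\Lambda^4/Q^4$ remains. They leave the higher-loop $\beta$-function as an open question.

The aim of this paper is to prove that such induced convergence takes place in APT, with no residual error and with the $N$-loop running coupling. The approximants are those of Ref. [3] carried to $N$ loops, and only the scheme is chosen differently. The method belongs to the order-dependent mappings of Seznec and Zinn-Justin [12], and the use of a dispersion relation to control such a mapping comes from Refs. [12,13]. The new ingredient is a map that accommodates renormalons of both signs and also allows the $\beta$-function to be truncated.

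## II. APT parametrization of $R_\tau$ at $N$ loops

We consider massless quarks. Let $d$ be the QCD correction to the Adler function, and put $x=\beta_0\alpha_s/\pi$, $z=1/x$ and $t=\ln(-q^2/\Lambda^2)$. For three flavors $\beta_0=9/4$. In a reference scheme with a polynomial $\beta$-function,

$$\frac{dx}{dt}=-x^2P(x),\qquad P(x)=1+\sum_{k\ge1}\gamma_kx^k,\qquad \beta_0d\sim\sum_{n\ge1}f_nx^n, \tag{1}$$

where $\gamma_k=c_k/\beta_0^k$. On the cut $t=L+i\pi$ with $L=\ln(\sigma/\Lambda^2)$, and the spectral function is $\rho=-{\rm Im}\,d(L+i\pi)$. The APT correction to $R_\tau$ is [3]

$$\delta=\frac1\pi\int_{-\infty}^{\infty}dL\;W(\sigma/M_\tau^2)\,\rho , \tag{2}$$

with $W(s)=2s-2s^3+s^4$ for $s<1$ and $W(s)=1$ otherwise. Since $0\le W\le1$,

$$|\delta|\le\|\rho\|\equiv\frac1\pi\int_{-\infty}^\infty|\rho|\,dL$$

for every $M_\tau/\Lambda$. The same norm bounds the APT corrections to the spacelike Adler function and to the $e^+e^-$ ratio at all energies.

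We require that the reference coupling exist on the whole cut and satisfy

$${\rm Im}\,z(L+i\pi)\ge\pi,\qquad |z|\to\infty\quad(L\to\pm\infty). \tag{3}$$

We have $dz/dL=P(x)$, and ${\rm Im}\,z\to\pi$ as $L\to+\infty$. Hence (3) holds if ${\rm Re}\,P>1/2$ and $J={\rm Im}\,P/{\rm Im}\,x\ge0$ for $|x|\le1/\pi$. Through five loops, with $x_r={\rm Re}\,x$,

$$J=\gamma_1-\gamma_3|x|^2+2x_r(\gamma_2-2\gamma_4|x|^2)+4x_r^2(\gamma_3+2\gamma_4x_r).$$

The three-flavor $\overline{\rm MS}$ values are $\gamma_1,\dots,\gamma_4=0.790,\ 0.883,\ 1.843,\ 2.208$ [2]. Both brackets are nonnegative, so $J\ge\gamma_1-\gamma_3/\pi^2-2\gamma_2/\pi>0.04$. Also $\sum\gamma_k\pi^{-k}<0.43$.

Thus (3) holds for this $\beta$-function and for its lower truncations. These include the 't Hooft scheme $P=1+\gamma_1x$, into which any series can be converted. It follows from (3) that $|z|$ is comparable to $1+|L|$. Moreover ${\rm Im}\,z$ is bounded, because $d\ln{\rm Im}\,z/dL=O(|z|^{-2})$. Here and below $C$ and $c$ denote positive constants independent of the loop order.

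Next we specify the sum of the series. Fix $1/2<\nu<1$, $0<h<\pi$ and $p>0$. Put $\mu=1/\nu$ and $\theta=(\mu-1)\pi/2$, and define

$$D=\{z=i\zeta:\ |\arg\zeta|<\pi/2+\theta,\ \ {\rm Re}\,\zeta^\nu>h^\nu\}. \tag{4}$$

Concavity of $\ln\cos$ gives ${\rm Re}\,\zeta^a\ge({\rm Re}\,\zeta)^a$ for ${\rm Re}\,\zeta\ge0$ and $0<a<1$. Hence $D$ contains the half-plane ${\rm Im}\,z>h$, and $D$ shrinks when $\nu$ or $h$ increases. It also contains both ends of the real axis, and $|z|>h$ throughout.

The class $\mathcal K(\nu,h,p)$ consists of the functions $F$ that are holomorphic in $D$, have a real asymptotic expansion $\sum f_nz^{-n}$ as $z\to i\infty$, and obey

$$|F(z)|\le\frac{\|F\|}{|z|}\quad(z\in D),\qquad |{\rm Im}\,F(z)|\le\|F\|\,e^{-p|z|}\quad(z\in D\ \text{real}). \tag{5}$$

Here $\|F\|$ is the least admissible constant. The second condition says that renormalon ambiguities are power suppressed. The all-orders spectral function is

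$$\rho_F=-\beta_0^{-1}\,{\rm Im}\,F\big(z(L+i\pi)\big), \tag{6}$$

and $\delta_F$ is given by Eq. (2). Cauchy's estimate gives $|F'|\le C\|F\||z|^{-2}$ for large $z$ in the closed upper half-plane. Integrating upward from the real axis, we find $|\rho_F|\le C\|F\|/(1+L^2)$.

This class contains the usual Borel sums. Let $\theta\le\theta'<\pi/2$. Suppose that $B(u)=\sum f_{n+1}u^n/n!$ is holomorphic on the disc $|u|\le u_0$ and the sector $|\arg(iu)|\le\theta'$, with $|B|\le e^{\kappa|u|}$ there and $0\le\kappa<h$. Set

$$F(z)=\int_0^{-i\infty}du\,e^{-uz}B(u). \tag{7}$$

For $z\in D$ and $\phi=|\arg\zeta|$, the ray can be rotated so that ${\rm Re}(uz)=|uz|\cos\phi'$, where $\phi'=\max(0,\phi-\theta')$. Since $(1-\nu)\phi\le\theta$, we have $\phi'\le\nu\phi$, and therefore

$$|z|\cos\phi'\ge\max\{h,\ |z|\sin(\theta'-\theta)\}.$$

Thus $F$ continues to $D$ and is bounded there by $1/(h-\kappa)$. It is $O(1/|z|)$ if $\theta'>\theta$, and Watson's lemma gives its expansion.

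For real $z$, the quantity $2i\,{\rm Im}\,F$ is the difference of the integrals along two conjugate rays. Replacing their parts inside the disc by a chord gives

$$|{\rm Im}\,F|\le C\exp(-u_0|z|\sin\theta'). \tag{8}$$

So $F\in\mathcal K(\nu,h,u_0\sin\theta')$ when $\theta'>\theta$. When $\theta'=\theta$, the functions $F/z$ and $F/z^2$ belong to this class, with norms bounded independently of $B$.

In the standard picture [5], $B$ is holomorphic apart from the cuts $u\le-1$ and $u\ge2$. If its type is at most $\kappa<\pi$ in every closed sector off the real axis, then all $\nu>1/2$, $h\in(\kappa,\pi)$ and $p<1$ are allowed. No bound along the real axis is needed. The large-$\beta_0$ Adler function [14],

$$B(u)=\frac{32\,e^{5u/3}}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2}, \tag{9}$$

is such a case, with $\kappa=5/3$. So are the models made of finitely many renormalon branch points and a polynomial [15]. The ray in Eq. (7) meets no renormalon, so the sum (6) needs no prescription. Related sums appear in Refs. [6,16].

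A general RS is defined by a real series

$$x=y\,(1+b_1y+b_2y^2+\dots). \tag{10}$$

In this scheme $S$ one has $dy/dt=-y^2P^S(y)$ and $\beta_0d\sim\sum f_n^Sy^n$. The $N$-loop approximation keeps $N$ terms of each series. Let $P_N^S$ be $P^S$ truncated after $y^{N-1}$. Then

$$\frac{dy_N}{dt}=-y_N^2P_N^S(y_N),\qquad \beta_0d_N^S=\sum_{n=1}^Nf_n^S\,y_N^n. \tag{11}$$

The coupling is followed along the cut from $L=+\infty$. The condition $1/y_N-z\to b_1$ there fixes it uniquely and expresses the exact relation between the $\Lambda$ parameters. We write $\rho_N^S=-{\rm Im}\,d_N^S$ and obtain $\delta_N^S$ from Eq. (2). Only $b_1,\dots,b_{N-1}$ enter. For $N=3$ this is the calculation of Ref. [3], with scheme parameters

$$d_1^S=d_1+\beta_0b_1,\qquad c_2^S=c_2+\beta_0^2\,(b_1^2+\gamma_1b_1-b_2).$$

We now define our domain of schemes. Fix $\lambda>1/(ep)$, put $R=\lambda N$ and $\epsilon=(2\mu R)^{-\nu}$, and let

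$$X(w)=\int_0^w\frac{(1-s^2)^\mu}{(1+s^2)^{\mu+1}}\,ds. \tag{12}$$

For a small constant $\eta>0$, the domain $\mathcal S_N$ consists of all schemes

$$x=\frac1R\,X\big(\psi(Ry)\big),\qquad \psi(v)=v\Big(1+\sum_{k\ge1}\chi_kv^k\Big),\qquad \sum_k|\chi_k|\le\eta\epsilon, \tag{13}$$

with real $\chi_k$. It does not depend on the coefficients $f_n$.

The central scheme, $\psi(v)=v$, has $d_1^S=d_1$ and $c_2^S=c_2+\beta_0^2(2\mu+1)R^2/3$. For orientation, take $N=3$, $\lambda=1/2$ and $\nu\to1/2$, starting from $\overline{\rm MS}$. Then $c_2^S\simeq23.5$, which is comparable to the $V$-scheme value.

## III. APT: induced convergence and RS dependence

Our main result is the following.

*Let $0<c_*<(\pi^\nu-h^\nu)(2\mu\lambda)^{-\nu}$. There are constants $\eta$, $C$ and $N_0$ with the following property. For all $N\ge N_0$, $S\in\mathcal S_N$ and $F\in\mathcal K(\nu,h,p)$, the coupling $y_N$ is regular on the whole cut, and*

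$$\sup_{M_\tau/\Lambda}|\delta_N^S-\delta_F|\le\|\rho_N^S-\rho_F\|\le C\,\|F\|\,\exp(-c_*N^{1-\nu}). \tag{14}$$

The proof rests on a gap between two circles in the $w$-plane. The function $F$ is under control inside the larger circle, while the physical cut stays inside the smaller one.

*The map.* Write $w=-ie^{-\omega}$, with ${\rm Re}\,\omega>0$ and $|{\rm Im}\,\omega|<\pi/2$. The variable $\xi=1/\sinh\omega=2iw/(1+w^2)$ takes the lower half of the unit disc onto ${\rm Re}\,\xi>0$, and

$$2iX(w)=g(\xi)\equiv\int_0^\xi(1+s^2)^{\theta/\pi}ds .$$

We have $|\arg g'|\le(\mu-1)|\arg\xi|<\pi/2$. Hence ${\rm Re}\,g'>0$, so $g$ is univalent. Integration along a ray also gives $|\arg g|\le\mu|\arg\xi|$.

The function $g$ is a Schwarz–Christoffel map. Its image $\Omega$ is bounded by a segment $[-ig_0,ig_0]$ and by two rays that leave the ends of this segment in the directions $\pm(\pi/2+\theta)$. The rays are the images of the arcs of $|w|=1$. Thus $\Omega$ contains the right half-plane, and also the distant part of every sector $|\arg g|\le\vartheta$ with $\vartheta<\pi/2+\theta$.

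If $z=i\zeta=R/X(w)$, then $\zeta=2R/g$. Since $g\simeq\xi^\mu/\mu$ at infinity,

$$\epsilon\zeta^\nu=Z\equiv(\mu g)^{-\nu},\qquad Z=\omega\,[1+o(1)]\quad(\omega\to0). \tag{15}$$

As a function of $\omega$, $Z$ is independent of $R$. The following two properties hold for large $R$.

**(a)** *If $k>h^\nu$, then $R/X(w)\in D$ whenever ${\rm Im}\,w\le0$ and $0<|w|\le e^{-k\epsilon}$.*

We must show that ${\rm Re}\,\omega\ge k\epsilon$ implies ${\rm Re}\,Z>h^\nu\epsilon$. For small $\omega$,

$${\rm Re}\,Z\ge|Z|\cos\arg\xi=|Z|\,\frac{{\rm Re}\sinh\omega}{|\sinh\omega|}=[1+o(1)]\,{\rm Re}\,\omega .$$

This settles a fixed neighborhood $|\omega|\le\omega_0$. Outside it $g$ is bounded. The shape of $\Omega$ then keeps $|\arg g|$ below $\mu\pi/2$ by a fixed amount, so ${\rm Re}\,Z\ge c>h^\nu\epsilon$.

**(b)** *Let $E=\{{\rm Im}\,z\ge h_1\}\cup E_0$, where $h_1>h$ and $E_0\subset D$ is compact. Let $k<\inf_E{\rm Re}\,\zeta^\nu$. Then every $z\in E$ equals $R/X(w)$ for a unique $w$ in the lower half-disc, and $|w|\le e^{-k\epsilon}$.*

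The point $w$ exists because $2R/\zeta\in\Omega$. On $E$ the angle $|\arg Z|$ stays below $\pi/2$ by a fixed amount. Equation (15) therefore gives ${\rm Re}\,\omega\ge k\epsilon$ for $|\omega|\le\omega_0$, if $\omega_0$ is small. For large $R$ this covers all of $E_0$.

At the remaining points $g$ is bounded and ${\rm Re}\,g>0$. The arcs of $|w|=1$ have ${\rm Re}\,g<0$ except at $w=\pm1$. By compactness, $|w|\le1-c$ outside small neighborhoods of these two points. Near $w=1$,

$$X(1)-X(w)=\frac{(1-w)^{\mu+1}}{2(\mu+1)}\,[1+o(1)] .$$

Here $0<\arg(1-w)<\pi/2$, $2<\mu+1<3$ and ${\rm Im}\,X<0$. These force $\arg(1-w)\le\pi/(\mu+1)+o(1)$, so that $1-|w|\ge c|1-w|$. Furthermore $|{\rm Im}\,X|=|X|^2\,{\rm Im}\,z/R\ge c/R$. Hence $1-|w|\ge cR^{-1/(\mu+1)}\gg\epsilon$. The point $w=-1$ is treated in the same way, and (b) follows.

We also need the following bounds in the unit disc:

$$|X(w)|\ge c|w|,\qquad |X|+|X'|+1/|X'|\le C(1-|w|)^{-3}. \tag{16}$$

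The first holds because $X/w$ has no zero in the closed disc and tends to infinity at $\pm i$. The second follows directly from Eq. (12).

*The exact coupling.* Normalize $\|F\|=1$. We write $\lesssim$ for an inequality that holds up to a constant times a fixed power of $N$, uniformly in $S$ and $F$.

Let $\Gamma$ be the line ${\rm Im}\,t=\pi$. For later use we allow $\Gamma$ to include also a segment from $L_0+i\pi$ to $L_0$, provided that $z(t)$ is regular and lies in $D$ along it. Since $dz/dt$ is bounded in $D$, the function $z(t)$ extends to a closed neighborhood $U$ of $\Gamma$ of fixed small width. Its values there lie in a set $E$ of the form used in (b). On $U$, $|z|$ is comparable to $1+|t|$. Also $|P(1/z)|\ge c$, because a nonconstant solution never reaches a zero of $P$, and $P\to1$ at both ends.

Choose

$$h^\nu<k_1<k_2<k_3<k_4<\inf_E{\rm Re}\,\zeta^\nu,\qquad r_j=e^{-k_j\epsilon}.$$

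For $|v|\le r_2$, Eq. (13) gives $|\psi/v-1|\le\eta\epsilon$ and $|\psi'-1|\le\eta(\epsilon+1/k_2)$. Take $\eta<\min(k_2-k_1,\,k_4-k_3,\,k_2/4)$. For large $N$, the map $\psi$ is then univalent in this disc and sends its lower half into the lower half of $|w|\le r_1$. By Rouché's theorem, the image of $|v|\le r_3$ covers $|w|\le r_4$.

Put $Y=X\circ\psi$. By (b), the equation $Y(v)=R/z(t)$ defines the exact coupling $y=v/R$ of the scheme $S$ on all of $U$. It satisfies

$$|v|\le r_3,\qquad |v|\lesssim|z|^{-1},\qquad {\rm Im}\,v<0,\qquad |{\rm Im}\,v|^{-1}\lesssim|z|^2 . \tag{17}$$

The second bound comes from Eq. (16). For ${\rm Im}\,z\ge h_1$, the last bound follows from $R\,{\rm Im}\,z/|z|^2=|{\rm Im}\,Y|\le|{\rm Im}\,v|\sup|Y'|$. For $z\in E_0$ it holds because $v$ is close to $-i$. The small parameter in what follows is

$$\mathcal E_N=(r_3/r_2)^N=\exp\big[-(k_3-k_2)(2\mu\lambda)^{-\nu}N^{1-\nu}\big].$$

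*Truncation of the series.* By (a), the function $\Phi(v)=F(R/Y(v))$ is holomorphic in the lower half of $|v|<r_2$, continuous up to the boundary, and bounded by $1/h$. Define it in the upper half by complex conjugation.

For real $v$ we have $|Y(v)|\le|\psi(v)|\le|v|/r_2$. For large $N$ we also have $R\ge(N+1)/(ep)$. Equation (5) then gives, on the real diameter,

$$|{\rm Im}\,\Phi(v)|\le e^{-p|z|}\le\Big(\frac{N+1}{ep|z|}\Big)^{N+1}\le\Big(\frac{|v|}{r_2}\Big)^{N+1}. \tag{18}$$

This one estimate controls the infrared renormalons ($v>0$) and the ultraviolet ones ($v<0$). Adding the Cauchy formulas for the two half-discs, we obtain

$$\Phi(v)=\frac1{2\pi i}\oint_{|s|=r_2}\frac{\Phi(s)\,ds}{s-v}-\frac1\pi\int_{-r_2}^{r_2}\frac{{\rm Im}\,\Phi(s-i0)\,ds}{s-v}.$$

Expand $1/(s-v)$ through order $v^N$, with remainder $(v/s)^{N+1}/(s-v)$. This produces a polynomial $T_N$ of degree at most $N$, and

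$$|\Phi(v)-T_N(v)|\le C\Big(\frac{|v|}{r_2}\Big)^{N+1}\left[\frac1{r_2-|v|}+\int_{-r_2}^{r_2}\frac{ds}{|s-v|}\right]. \tag{19}$$

As $z\to i\infty$, $v$ approaches zero nontangentially and the right side is $o(|v|^N)$. Uniqueness of asymptotic expansions therefore gives $T_N(v)=\sum_{n\le N}f_n^S(v/R)^n$.

On $U$ the bracket in Eq. (19) is $\lesssim|z|^2$, by Eq. (17). We bound four of the factors $|v|$ by $|v|\lesssim|z|^{-1}$ and the others by $r_3$. The result is

$$|T_N(v(t))-F(z(t))|\lesssim\mathcal E_N(1+|t|)^{-2},\qquad t\in U. \tag{20}$$

*Truncation of the $\beta$-function.* In terms of $v$,

$$P^S=\frac{Y(v)^2\,P(Y(v)/R)}{v^2\,Y'(v)} .$$

Because $X'$ has no zero in the unit disc, this function is holomorphic for $|v|\le r_2$. By Eq. (16), $|P^S|\lesssim1$ in that disc, and $1/|P^S|\lesssim1$ along $U$. Cauchy's estimate of the Taylor remainder, together with Eq. (17), gives

$$\Delta(t)\equiv\frac{P^S(y(t))}{P_N^S(y(t))}-1,\qquad |\Delta(t)|\lesssim\mathcal E_N(1+|t|)^{-2}\quad(t\in U).$$

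Define $t'$ as a function of $t$ by

$$t=t'-\int_{t'}^{+\infty+i\pi}\Delta(s)\,ds .$$

For large $N$ and $t\in\Gamma$, Rouché's theorem gives a unique nearby solution $t'\in U$. It is analytic in $t$ and obeys $|t'-t|\lesssim\mathcal E_N$. Since $dt/dt'=P^S/P_N^S$, the function $y(t'(t))$ solves Eq. (11). It has the required normalization because $t'-t\to0$ as $L\to+\infty$. Hence $y_N(t)=y(t')$, and the $N$-loop coupling is regular on all of $\Gamma$.

Finally, $\beta_0d_N^S(t)=T_N(v(t'))$. We apply Eq. (20) at $t'$ and use $|F'|\le C|z|^{-2}$ on $E$ to return from $t'$ to $t$. This gives

$$|\beta_0d_N^S(t)-F(z(t))|\lesssim\mathcal E_N(1+|t|)^{-2},\qquad t\in\Gamma. \tag{21}$$

When $\Gamma$ is the cut alone, $h_1$ can be taken arbitrarily close to $\pi$, and so $k_3-k_2$ arbitrarily close to $\pi^\nu-h^\nu$. The power of $N$ is then absorbed in the exponential. Integration over $L$ completes the proof of Eq. (14).

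*RS dependence.* It follows that

$$\sup_{S,S'\in\mathcal S_N}\ \sup_{M_\tau/\Lambda}|\delta_N^S-\delta_N^{S'}|\le2C\|F\|\exp(-c_*N^{1-\nu}). \tag{22}$$

The function $\psi$ represents a further change of scheme, $y\to y(1+\sum\chi_kR^ky^k)$. Its $k$th coefficient may vary over a range proportional to $N^{k-\nu}$. The domain therefore widens without bound in every RS parameter. In particular, any fixed analytic redefinition of the central coupling belongs to $\mathcal S_N$ for large $N$, since it has $\sum|\chi_k|=O(1/N)$. This is a moving and widening plateau of the kind anticipated in Ref. [9].

The parameters of the class need not be known in advance. Choose monotone sequences $\nu_j\to1$, $h_j\to\pi$ and $p_j\to0$. The classes $\mathcal K_j$ increase with $j$, and the norm of a given $F$ does not increase. Choose increasing orders $N_j$ such that the bound (14) for the $j$th class is at most $\|F\|/j$ for all $N\ge N_j$. Use the central scheme of that class for $N_j\le N<N_{j+1}$.

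*This single sequence of schemes gives convergence for every $F$ in any of the classes.* By Eqs. (7) and (8), it sums every series whose Borel transform is holomorphic near the origin and has type less than $\pi$ in some sector about the imaginary axis, however narrow.

*The spacelike region.* Suppose that the reference coupling is regular and stays in $D$ on the half-circle $|q^2|=Q^2$. Then Eq. (21) holds on that half-circle, with constants (including $\eta$) that depend on $Q^2$. Continued from the cut, $y_N$ is complex at the spacelike point. There $d_N^S$ converges to the lateral Borel sum (7), and ${\rm Re}\,d_N^S$ converges to the complete principal-value sum. The power remainder of Ref. [11] is absent.

In the standard picture we may take $\nu$ near $1/2$ and $h$ near $\kappa$, and the condition becomes $|z|+{\rm Im}\,z>2\kappa$. For the function (9) with one-loop running this means $\alpha_s(Q^2)<2\pi/15\simeq0.42$, which includes the $\tau$ scale.

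*Schemes outside the domain.* Our schemes obey $|b_k|\le(CN)^k$, because $Y$ is bounded for $|v|\le1/2$. Growth of this order is necessary.

*Let $N\ge3$, $1\le K\le N$, and $|b_k|\le K^k$ for $k<N$. If $y_N$ exists on the cut, then*

$$\sup_{\|F\|\le1}\|\rho_N^S-\rho_F\|\ge(cN/K)^N-C. \tag{23}$$

In particular, the worst-case error diverges in every fixed analytic scheme, and along every sequence of schemes with $K=o(N)$.

To prove this, take $u_0=p/\sin\theta$ and $A(u)=a_0u/(1-u^2/4u_0^2)$. Choose $a_0>0$ so small that $|A|\le1$ for $|u|\le u_0$ and for $|\arg(iu)|\le\theta$. Insert $B=A^{N-2}$ in Eq. (7) and divide the result by $z$. The function $F$ so obtained has $\|F\|\le C$, and hence $\|\rho_F\|\le C$. Its first nonzero coefficient is $f_N=a_0^{N-2}(N-2)!$, so that $\beta_0\rho_N^S=-f_N\,{\rm Im}\,y_N^N$.

Cauchy's estimate on a disc $|y|\le c/K$ bounds the coefficients of $P_N^S$ by $(CK)^k$. Put $z_N=1/y_N$. While ${\rm Re}\,z_N\ge C_1K$, with $C_1$ a large constant,

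$$\frac{dz_N}{dL}=1+O\Big(\frac K{|z_N|}\Big),\qquad \frac{d\ln{\rm Im}\,z_N}{dL}=O\Big(\frac K{|z_N|^2}\Big).$$

Integration from $L=+\infty$ gives $3\le{\rm Im}\,z_N\le4$ in this range.

Now restrict to $C_1K\le{\rm Re}\,z_N\le3C_1K$. The phase $\varphi=\arg z_N$ obeys $d\varphi/dL={\rm Im}\,y_N\,[1+O(1/C_1)]$, which is negative and of order $K^{-2}$. It sweeps an interval of length at least $c/K$. Since $K\le N$, we have $\int|\sin N\varphi|\,dL\ge c$. Hence $\|\rho_N^S\|\ge cf_N(4C_1K)^{-N}$, and Eq. (23) follows.

*Optimality of the exponent.* The power $N^{1-\nu}$ in Eq. (14) cannot be increased.

*For each $N$ there is an $F$ with $\|F\|\le1$ and $f_1=\dots=f_N=0$ such that*

$$\sup_{M_\tau/\Lambda}|\delta_F|\ge\exp(-CN^{1-\nu}). \tag{24}$$

For any $F_0$, the functions $F_0\pm F$ have the same first $N$ coefficients. Any method based on those coefficients, linear or not, must therefore err by at least the amount (24) for one of them.

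For the proof, let

$$A(u)=\frac{m^a-1}{m^a+1},\qquad m=1-\frac{u^2}{u_1^2},\qquad a=\frac{\pi}{4\theta}.$$

For large $u_1$ we have ${\rm Re}\,m^a\ge0$, and hence $|A|\le1$, on the same disc and sector as before. Insert $B=A^N$ in Eq. (7) and divide by $z^2$. After a rescaling independent of $N$, this $F$ has norm at most one, and its first $N$ coefficients vanish.

For $s>0$ the value $A(-is)$ is positive. For $s\ge1$ it is at least $\exp(-Cs^{-\nu/(1-\nu)})$, because $2a=\nu/(1-\nu)$. Fix $H$ larger than all values of ${\rm Im}\,z$ on the cut. Keeping only $N^{1-\nu}\le s\le N^{1-\nu}+1$ in the Borel integral gives

$$|{\rm Im}\,F(iH)|\ge\exp(-CN^{1-\nu}).$$

The maximum principle, applied in the region above the curve $z(L+i\pi)$, gives a bound of the same form for $\sup|\rho_F|$.

It remains to pass from $\rho_F$ to $\delta_F$. With $\partial=d/d\ln M_\tau^2$, Eq. (2) implies

$$\partial(\partial+1)(\partial+3)(\partial+4)\,\delta_F=-\frac{12}{\pi}\,\rho_F\big|_{\sigma=M_\tau^2}.$$

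Both $\rho_F$ and its derivative are bounded uniformly in $N$, and so are $\delta_F$ and its first five derivatives. The Landau–Kolmogorov inequality states that $\sup|\partial^j\delta|\le C(\sup|\delta|)^{1-j/5}(\sup|\partial^5\delta|)^{j/5}$. It yields $\sup|\rho_F|\le C(\sup|\delta_F|)^{1/5}$, which proves Eq. (24).

## IV. Conclusion

We have studied the higher-loop and RS stability of the APT description of $\tau$ decay at arbitrary order, with both the Adler series and the $\beta$-function truncated. For the class (5) we have shown that:

(i) in the schemes (13), the $N$-loop prediction converges to the complete Borel sum at all energies;

(ii) the RS dependence tends to zero on a domain that widens in every parameter;

(iii) the error is bounded by $C\exp(-c_*N^{1-\nu})$ with the best possible exponent, and in the standard renormalon picture every exponent below $1/2$ is attained;

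(iv) scheme parameters that grow more slowly than ours cannot give convergence of the spectral function uniformly over the class.

The analyticity assumption holds for the large-$\beta_0$ Adler function and for the usual renormalon models, but it has not been proved in full QCD. The estimates are asymptotic in $N$. We have not evaluated $C$ and $N_0$, and we extract no new value of $\alpha_s$. Nor have we shown that the principle of minimal sensitivity selects a scheme in $\mathcal S_N$. The limit $\delta_F$ contains the power terms that analyticity introduces, and condensate contributions must be treated separately.
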